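\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ka}{\mathfrak{a}}
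\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\ku}{\mathfrak{u}}
\newcommand{\kz}{\mathfrak{z}}
\newcommand{\kS}{\mathfrak{S}}
\newcommand{\kX}{\mathfrak{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\pl}{\mathrm{pl}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Sato--Tate equidistribution by a dimension count]{Sato--Tate equidistribution for Hecke--Maass forms on $\SL(n,\R)/\SO(n)$ by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Matz and Templier on traces of Hecke operators on the Hecke--Maass cusp forms for $\SL(n,\Z)$, $n\ge3$. It needs neither Arthur's trace formula, nor the analytic continuation of Eisenstein series, nor $L$-functions, nor any non-trivial bound for spherical functions. The main step bounds the non-cuspidal spectrum by counting the linear conditions that make a non-cuspidal function small.
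\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

As the Laplace eigenvalue grows, the Satake parameters at $p$ of the Hecke--Maass cusp forms for $\SL(n,\Z)$ become equidistributed for the $p$-adic Plancherel measure. For $n=2$, Sarnak~\cite{Sa} deduced this from the Selberg trace formula. For $n\ge3$ it is a theorem of Matz and Templier~\cite{MT}, who obtained a remainder that saves a power of the eigenvalue and is polynomial in the Hecke operator.

The quotient is not compact, and this causes two difficulties. The geometric side of the trace formula has to be regularized, and the continuous spectrum has to be shown to be small. The existing proofs meet both with Arthur's trace formula. In this paper we meet the first by counting integer matrices, and the second by linear algebra and Taylor's formula.

\subsection{Main result}
Let $K_\infty=\mathrm{O}(n)$ and $K_f=\GL_n(\hat\Z)$, with $\vol K_\infty=\vol K_f=1$, and let $Z$ be the center of $\GL(n)$. Write $\Pi_\cusp$ for the set of cuspidal automorphic representations of $\GL_n(\A)^1$. The infinitesimal character of $\pi_\infty$ is $\lambda_\pi\in\ka^*_\CC/W$, where $\ka$ is the space of real diagonal matrices of trace zero and $W$ is the Weyl group. Put $r=n-1$ and $d=\frac{n(n+1)}2-1$. For $\Omega\subset i\ka^*$ set
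\[
\Lambda_\Omega(t)=2\vol\bigl(\GL_n(\Q)\backslash\GL_n(\A)^1/K_f\bigr)\,\mu_\pl(t\Omega),
\]
where $d\mu_\pl(\lambda)=|W|^{-1}|\mathbf c(\rho)/\mathbf c(\lambda)|^2d\lambda$ is the spherical Plancherel measure. Let $\chi$ be the trivial character or, if $n$ is even, possibly the character $\sgn\det$.

\begin{theorem}\label{t:main}
Let $n\ge3$, and let $\Omega\subset i\ka^*$ be non-empty, open, bounded and $W$-invariant, with piecewise $C^2$ boundary. If $\tau$ is the characteristic function of a compact bi-$K_f$-invariant subset of $\GL_n(\A_f)$ and $t\ge1$, then
\[
\sum_{\substack{\pi\in\Pi_\cusp\\ \lambda_\pi\in t\Omega}}\dim(\pi_\infty\otimes\chi)^{K_\infty}\tr\pi_f(\tau)
=\Lambda_\Omega(t)\sum_{\gamma\in Z(\Q)/\{\pm1\}}\tau(\gamma)
+O_{n,\Omega}\bigl(\|\tau\|_1^{\,n^2-1}\,t^{d-1}(\log2t)^{2n-2}\bigr).
\]
\end{theorem}

\begin{remark}
This contains \cite[Thm.~1.1]{MT}, where the remainder is $O(\|\tau\|_1^A\,t^{d-1/2})$, and gives $A=n^2-1$. The limit formula stated there follows because $\Lambda_\Omega(t)\asymp t^d$.
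\end{remark}

\subsection{Relation to earlier work}
For $\tau=1_{K_f}$ the theorem is Weyl's law. Without a remainder it is due to Miller~\cite{Mi} for $n=3$ and to M\"uller~\cite{Mu} for all $n$. Lapid and M\"uller~\cite{LM} obtained a remainder for sufficiently small congruence subgroups. Their treatment of the spectral side rests on Arthur's fine spectral expansion and on Rankin--Selberg $L$-functions. It is combined in \cite{MT} with Arthur's fine geometric expansion and with uniform bounds for weighted orbital integrals, global coefficients and spherical functions.

The simplest earlier proof that we know is that of Finis and Matz~\cite{FM}. They replace the fine geometric expansion by reduction theory and the Bruhat decomposition, but they keep Arthur's trace formula, the decay of spherical functions, and the spectral analysis of \cite{LM}. Their theorem is more general than ours and has a better remainder, so what we contribute is the proof.

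Lindenstrauss and Venkatesh~\cite{LV} avoid $L$-functions by using the relations between the parameters of an Eisenstein series at different places. Finis and Lapid~\cite{FL} made this quantitative by amplification inside Arthur's trace formula. They save an unspecified power $t^{\delta}$, which does not give the exponent $d-\frac12$. We exploit the same relations in a different way.

\subsection{Main ideas for the proof of Theorem~\ref{t:main}}
Like Miller~\cite{Mi}, we integrate the automorphic kernel over a truncated fundamental domain. We truncate at height $t^2$, above which the relevant cusp forms have almost no mass. There are then three things to do.

(i) We show that the test function attached to $t\Omega$ is $O(t^{d-1}/s)$ at distance $s$ from the origin. This follows by subtracting a second smoothing of $t\Omega$, whose inverse transform is supported in the ball of radius $s$.

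(ii) We show that, on average, non-scalar integer matrices move a point by at most $s$ with frequency $O(s)$. With (i) and the Tauberian argument of Duistermaat--Kolk--Varadarajan~\cite{DKV}, this evaluates the truncated trace on the whole spectrum. The counting is in the spirit of \cite{FM}. For compact quotients, off-diagonal decay of spectral kernels was used for the same purpose by Ramacher and Wakatsuki~\cite{RW}.

(iii) We discard the non-cuspidal spectrum. A function is small on the truncated domain once its constant terms and Whittaker coefficients are small. The Whittaker coefficients are generated from a few linear forms by Hecke operators and invariant differential operators. On the functions with given cuspidal support $(M,\sigma)$, all these operators act through functions of only $\dim\ka_M$ variables. Therefore about $t^{d-1}$ linear conditions make a non-cuspidal function of frequency at most $t$ small, and each condition costs at most $1$ in the trace.

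We have not found the argument (iii) in the literature. It replaces the bounds for Eisenstein series on compact sets that are otherwise obtained from intertwining operators, as in \cite{Mi,JK}. Bounding a dimension by imposing vanishing to high order is of course the classical method of Poincar\'e and Siegel, see \cite{Si}.

Apart from textbook analysis and Lie theory, we use reduction theory, the spherical Paley--Wiener theorem, Shintani's formula, multiplicity one, and the decomposition of $L^2$ by cuspidal support. Each is recalled where it is needed.

\subsection{Convention}
Implied constants and constants denoted by $C$ depend only on $n$ and $\Omega$. After rescaling we assume that $\Omega$ lies in the ball $|\lambda|\le\frac12$. Until the last paragraph of the paper, $t$ is sufficiently large. Sections~\ref{s:prelim}--\ref{s:spectral} are valid for all $n\ge2$.

\part{Local theory: Test functions and Whittaker functionals}

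\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
Let $G=\PGL_n(\R)$ and $K=\PO(n)$. We give $G$ the push-forward of the Haar measure of $\GL_n(\R)^1$, and view $\chi$ as a character of $G$. Let $U_0$ be the group of upper unipotent matrices. In Iwasawa coordinates $g=uak$, with $a=\diag(a_1,\dots,a_n)$ positive, the Haar measure is $\delta(a)^{-1}du\,da\,dk$, where $\delta(a)=\prod_{i<j}a_i/a_j$.

The Lie algebra $\kg=\kk\oplus\kp=\ku_0\oplus\ka\oplus\kk$ of traceless matrices carries the inner product $\tr(Y_1Y_2^T)$, and $E_{ij}$ are the elementary matrices. For $g\in Ke^{X(g)}K$ with $X(g)\in\ka$, put $|g|=e^{\|X(g)\|}$. Then $|gg'|\le|g||g'|$. Let $\cU$ be the complex enveloping algebra of $\kg$ and $\kz$ its center, and let $\cU_j$ and $\kz_j$ be their elements of degree at most $j$. The Casimir element $\Delta\in\kz$ is normalized to act on $G/K$ as the non-negative Laplacian.

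\subsection{The spherical transform}\label{s:spherical}
Write $\lambda\in\ka_\CC^*$ as $\lambda_R+\lambda_I$, with $\lambda_R\in\ka^*$ and $\lambda_I\in i\ka^*$. An entire function $F$ has \emph{type $s$} if $F(\lambda)\ll_{F,B}(1+|\lambda|)^{-B}e^{s|\lambda_R|}$ for all $B$. We use the following facts, for which see \cite{Ga} and \cite[Ch.~IV]{He}.

The spherical transform $f\mapsto\hat f$ is a bijection from the smooth bi-$K$-invariant functions supported in $\|X(g)\|\le s$ onto the $W$-invariant functions of type $s$. The inversion formula, and the trivial bound $1$ for tempered spherical functions, give
\begin{equation}\label{e:inv}
f(1)=\int_{i\ka^*}\hat f\,d\mu_\pl,\qquad
|f(g)|\le\int_{i\ka^*}|\hat f|\,d\mu_\pl,\qquad\text{where}\quad
d\mu_\pl(\nu)\ll(1+|\nu|)^{d-r}d\nu.
\end{equation}
The parameter $\lambda$ of a unitary spherical representation satisfies $|\lambda_R|\le|\rho|$ and $-\bar\lambda\in W\lambda$. In particular, if $\lambda_R\ne0$, then $\lambda_I$ is fixed by some $w\neq1$ and lies on a root hyperplane. The eigenvalue of $\Delta$ is $|\rho|^2-\langle\lambda,\lambda\rangle=|\rho|^2-|\lambda_R|^2+|\lambda_I|^2$.

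\section{Archimedean test functions}

Let $\Sigma$ be the union of $\partial\Omega$ and the intersections of $\Omega$ with the root hyperplanes. For $1/t\le s\le1$ and $\nu\in i\ka^*$ put $\omega_s(\nu)=(1+s\dist(\nu,t\Sigma))^{-d-1}$. Then
\begin{equation}\label{e:shell}
\int_{i\ka^*}\omega_s(\nu)(1+|\nu|)^{d-r}d\nu\ll t^{d-1}/s.
\end{equation}
Indeed, $t\Sigma$ is covered by $O((st)^{r-1})$ balls of radius $1/s$ with centers $\nu_j\ll t$, and the integrand is $\ll t^{d-r}\sum_j(1+s|\nu-\nu_j|)^{-r-1}$.

\begin{proposition}\label{p:test}
There is a smooth bi-$K$-invariant function $f$ supported in $\|X(g)\|\le1$ such that
\begin{enumerate}[(i)]
\item $\hat f(\lambda)-1_{t\Omega}(\lambda)\ll\omega_1(\lambda_I)$ for every unitary parameter $\lambda$;
\item $f(1)=\mu_\pl(t\Omega)+O(t^{d-1})$;
\item $f(g)\ll t^{d-1}/\max(1/t,\|X(g)\|)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a $W$-invariant function $h$ of type $1$ with $\int_{i\ka^*}h(\nu)d\nu=1$. For $1/t\le s\le1$ define $f_s$, supported in $\|X(g)\|\le s$, by
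\[
\hat f_s(\lambda)=\int_{t\Omega}s^rh(s(\lambda-\nu))\,d\nu.
\]
By Cauchy's theorem the same integral over all of $i\ka^*$ equals $1$ for every complex $\lambda$. The rapid decay of $h$ therefore gives
\begin{equation}\label{e:smooth}
\hat f_s(\lambda)-1_{t\Omega}(\lambda_I)\ll\omega_s(\lambda_I)\qquad(|\lambda_R|\le|\rho|).
\end{equation}
Take $f=f_1$. If $\lambda$ is unitary and $1_{t\Omega}(\lambda)\ne1_{t\Omega}(\lambda_I)$, then $\lambda_I\in t\Sigma$ and $\omega_1(\lambda_I)=1$. So (i) follows from \eqref{e:smooth}. Both (ii) and the bound $f\ll t^d$ follow from \eqref{e:inv}, \eqref{e:shell} and \eqref{e:smooth}. Finally, if $s=\|X(g)\|$ lies in $[1/t,1]$, then $f_s(g)=0$, and the same three estimates give
\[
|f(g)|=|f_1(g)-f_s(g)|\le\int_{i\ka^*}|\hat f_1-\hat f_s|\,d\mu_\pl\ll t^{d-1}/s.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:bump}
For every $\nu\in i\ka^*$ there is a smooth bi-$K$-invariant function $f^\nu\ll(1+|\nu|)^{d-r}$, supported in $\|X(g)\|\le1$, whose transform is non-negative at all unitary parameters $\lambda$, and at least $\frac14$ at those with $|\lambda_I-\nu|\le1$.
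\end{lemma}

\begin{proof}
Let $h$ be the Laplace transform of a smooth probability density on $\ka$ supported very close to $0$. Then $h$ has type $1/(2\,n!)$, we have $|h(\lambda)|\le2$ for $|\lambda_R|\le|\rho|$, and $|1-h(\lambda)|\le3^{-n!}$ for $|\lambda|\le1+|\rho|$. The function
\[
F(\lambda)=1-\prod_{w\in W}\bigl(1-h(w\lambda-\nu)\bigr)
\]
is $W$-invariant of type $\frac12$. For $|\lambda_R|\le|\rho|$ it is $\ll\sum_w|h(w\lambda-\nu)|$, and if also $|\lambda_I-\nu|\le1$, then $|1-F(\lambda)|\le\frac13$. Let $\hat f_0=F$ and $f^\nu=f_0*f_0^*$. Its transform is $|F|^2$ at unitary parameters, and \eqref{e:inv} bounds $f^\nu$.
\end{proof}

\section{Whittaker functionals}

\subsection{The real place}
We need a filtered form of a standard finiteness property, see \cite{CO,Ko}.

\begin{lemma}\label{l:real}
There are $D_1,\dots,D_{n!}\in\cU$ with the following property. Let $\ell$ be a linear form on $\cU$ that vanishes on $\cU\kk$, and suppose that $\ell(YD)=\psi(Y)\ell(D)$ for all $Y\in\ku_0$, $D\in\cU$ and some linear form $\psi$. If $\ell(D_iz)=0$ for all $i$ and all $z\in\kz_J$, then $\ell$ vanishes on $\cU_J$.
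\end{lemma}

\begin{proof}
View symbols as polynomials on $\kg$ by means of the form $\tr(Y_1Y_2)$, for which $\ka^\perp=\ku_0+\kk$. The symbols of $\kz$ restrict on $\ka$ to all the homogeneous symmetric polynomials. Let the $D_i\in S(\ka)\subset\cU$ be homogeneous generators of $S(\ka)$ as a module over $S(\ka)^W$. Given $D\in\cU_j$, there are $z_i\in\kz_{j-\deg D_i}$ such that the symbol of degree $j$ of $D-\sum_iD_iz_i$ vanishes on $\ka$. By Poincar\'e--Birkhoff--Witt,
\[
D-\sum\nolimits_iD_iz_i\in\ku_0\cU_{j-1}+\cU_{j-1}\kk+\cU_{j-1}.
\]
The lemma follows by induction on $j\le J$.
\end{proof}

\subsection{The finite places}
Let $\psi_p$ be a character of $\Q_p$ of conductor $\Z_p$. By a Whittaker function we mean any function $w$ on $\GL_n(\Q_p)/\GL_n(\Z_p)$ with $w(ug)=\psi_p(\sum_iu_{i,i+1})w(g)$ for $u\in U_0(\Q_p)$. It is determined by its values at $p^\xi=\diag(p^{\xi_1},\dots,p^{\xi_n})$, and these vanish unless $\xi_1\ge\dots\ge\xi_n$. For such $\xi$, let $S_{p,\xi}$ be the spherical Hecke operator whose Satake transform is the Schur polynomial $s_\xi$. Shintani~\cite{Shi} showed that for each $\alpha\in(\CC^\times)^n$ the Whittaker function with $w_\alpha(p^\xi)=p^{-\langle\rho,\xi\rangle}s_\xi(\alpha)$ is a Hecke eigenfunction with Satake parameter $\alpha$. The following reformulation is known, compare \cite[\S5]{FGKV}.

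\begin{lemma}\label{l:padic}
Every Whittaker function satisfies $w(p^\xi)=p^{-\langle\rho,\xi\rangle}(S_{p,\xi}w)(1)$. If $\xi_n=0$, then $\|S_{p,\xi}\|_1\le p^{C\xi_1}$, and $S_{p,\xi}$ is supported on integral matrices whose determinant has valuation $\sum_i\xi_i$.
\end{lemma}

\begin{proof}
We have $(S_{p,\xi}w)(1)=\sum_{\xi'}c_{\xi'}w(p^{\xi'})$, a finite sum over dominant $\xi'$ with coefficients independent of $w$. Taking $w=w_\alpha$ and using the linear independence of Schur polynomials, we find that $c_\xi=p^{\langle\rho,\xi\rangle}$ and that the other coefficients vanish.

By the dual Jacobi--Trudi identity, $s_\xi$ is a signed sum of at most $(n+1)^{\xi_1}$ products of $\xi_1$ elementary symmetric polynomials. The $i$-th of these polynomials corresponds to $p^{-i(n-i)/2}$ times the characteristic function of the double coset of $\diag(p,\dots,p,1,\dots,1)$, with $i$ entries $p$. This double coset has volume at most $p^{n^2}$, and the remaining assertions follow.
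\end{proof}

\part{Global theory: Truncated traces and equidistribution}

\section{Setup for the pre-trace formula}

\subsection{Spaces and operators}
Let $\Gamma=\PGL_n(\Z)$, so that $\Gamma\backslash G=\GL_n(\Q)\backslash\GL_n(\A)^1/K_f$. Let $\cH$ be the space of $\phi\in L^2(\Gamma\backslash G)$ with $\phi(gk)=\chi(k)\phi(g)$ for $k\in K$, and let $\cH_\cusp$ be its cuspidal part. A bi-$K$-invariant function $f$ acts on $\cH$ by
\[
R(f)\phi(x)=\int_Gf(g)\chi(g)\phi(xg)\,dg.
\]
Since $\cH$ is the space of $K$-fixed vectors in $L^2(\Gamma\backslash G)\otimes\chi$, the spectral theorem gives $R(f)=\int\hat f\,dE$, where $E$ is a projection-valued measure on the unitary parameters modulo $W$. Let $\cH_t\subset\cH$ be the spectral subspace on which $\Delta\le t^2$. It consists of smooth vectors and contains $E(t\Omega)\cH$.

We identify a compactly supported bi-$K_f$-invariant function $\tau$ with its Hecke operator on $\cH$. This operator is normal, commutes with $E$, and has norm at most $\|\tau\|_1$. Each $\pi\in\Pi_\cusp$ occurs once in the space of cusp forms~\cite{Sha}, so the left side of Theorem~\ref{t:main} is the trace of $\tau$ on $E(t\Omega)\cH_\cusp$.

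By additivity we may assume that $\tau$ is the characteristic function of one double coset $K_f\,zD\,K_f$. Here $z\in\Q_{>0}$ and $D=\diag(e_1,\dots,e_n)$, with positive integers $e_{i+1}\mid e_i$ and $e_n=1$. Then $\epsilon_\tau:=\sum_{\gamma\in Z(\Q)/\{\pm1\}}\tau(\gamma)$ is $1$ if $D=1$, and $0$ otherwise. The cosets $(1+jE_{1n})DK_f$ with $0\le j<e_1$ are distinct, so
\begin{equation}\label{e:N}
N:=\det D\le e_1^{n-1}\le\|\tau\|_1^{n-1}.
\end{equation}

\subsection{Truncation}
The Siegel set $\kS=\{uak:|u_{ij}|\le\frac12\ (i<j),\ a_i/a_{i+1}\ge\frac{\sqrt3}2\}$ maps onto $\Gamma\backslash G$ with fibers of bounded cardinality~\cite{Bo}. Let $\kS_t$ be the subset where $a_i/a_{i+1}\le t^2$ for all $i$, and let $\cF_t$ be its image in $\Gamma\backslash G$. This image is compact, and its complement has volume $O(t^{-2})$. Let $Q$ be multiplication by the characteristic function of $\cF_t$. With an orthonormal basis $(v_i)$ of $\cH$, define
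\[
\mu_\tau(B)=\tr\bigl(Q\,\tau E(B)\,Q\bigr)=\sum\nolimits_i\langle\tau E(B)Qv_i,E(B)Qv_i\rangle .
\]
For $\tau=1_{K_f}$ this is a positive measure $\mu$. In general $\mu_\tau$ is defined on sets of finite $\mu$-measure, and $|\mu_\tau|\le\|\tau\|_1\,\mu$.

Let $f$ be smooth, compactly supported and bi-$K$-invariant. The operator $\tau R(f)$ has the smooth kernel $\sum_{\gamma\in\Gamma D\Gamma}(\chi f)(x^{-1}\gamma y)$. Hence $Q\tau R(f)Q$ is of trace class, and computing its trace in two ways gives
\begin{equation}\label{e:pretrace}
\int\hat f\,d\mu_\tau=\epsilon_\tau\vol(\cF_t)f(1)+\int_{\cF_t}\sum_{1\ne\gamma\in\Gamma D\Gamma}\chi(\gamma)f(x^{-1}\gamma x)\,dx.
\end{equation}
This is valid if $\hat f\in L^1(\mu)$, and also if $\tau=1_{K_f}$ and $\hat f\ge0$ at unitary parameters.

\section{Bound for the geometric side}

\begin{proposition}\label{p:count}
For every integer $N\ge1$ and every $0<s\le1$,
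\[
\int_{\kS_t}\#\bigl\{\gamma\in M_n(\Z)\text{ non-scalar}:\ |\det\gamma|=N,\ \|X(x^{-1}\gamma x)\|\le s\bigr\}\,dx\ll N^{n+1}s\,(\log t)^r.
\]
\end{proposition}

\begin{proof}
We may take $x=ua$. Cut the range of $\log a$ into $O((\log t)^r)$ pieces of bounded diameter, and fix one piece and a point $\log b$ in it. Put $q=N^{1/n}$, $\beta=u^{-1}\gamma u$ and $g=q^{-1}a^{-1}\beta a$. Then $g_{ij}=q^{-1}\beta_{ij}a_j/a_i$, and the condition on $\gamma$ implies
\begin{equation}\label{e:orth}
g^Tg=1+O(s).
\end{equation}
Since $a^{-1}ua$ is bounded on $\kS$, the entries of $a^{-1}\gamma a$ are $O(q)$. Therefore $\gamma_{ij}\ll R_{ij}$, where $R_{ij}=qb_i/b_j$ for $i<j$ and $R_{ij}=q$ for $i\ge j$. All $R_{ij}$ are $\gg1$. So the pairs $(\gamma,x)$ in question have total measure $\ll\prod_{i,j}R_{ij}=q^{n^2}\delta(b)$ for the counting measure times $du\,da$. As $dx\asymp\delta(b)^{-1}du\,da$ and $q^{n^2+2}\le N^{n+1}$, it suffices to prove this bound with an extra factor $q^2s$. There are three cases, and in each we may fix the indices that appear.

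\emph{Case 1: $\gamma$ is not upper triangular.} Take $i>j$ with $\gamma_{ij}\ne0$ and $i-j$ maximal. Then $\beta_{ij}=\gamma_{ij}$, so $|g_{ij}|\gg q^{-1}$. If we multiply $a_j$ by $e^y$, the squared length of the $j$-th column of $g$ becomes $g_{jj}^2+e^{2y}\sum_{l\ne j}g_{lj}^2$. For bounded $y$ this has derivative $\gg q^{-2}$. Hence \eqref{e:orth} confines $y$ to an interval of length $O(q^2s)$.

In the remaining cases $g$ is upper triangular. By \eqref{e:orth} it is within $O(s)$ of the lower triangular matrix $(g^T)^{-1}$, so $\beta_{ij}\ll sR_{ij}$ for $i<j$.

\emph{Case 2: $\gamma$ is upper triangular, and $l=\gamma_{ii}-\gamma_{i+1,i+1}\ne0$ for some $i$.} Then $\beta_{i,i+1}=\gamma_{i,i+1}+l\,u_{i,i+1}$. The set of $(m,y)\in\Z\times[-\frac12,\frac12]$ with $|m+ly|\le\varepsilon$ has measure $2\varepsilon$. So the pair $(\gamma_{i,i+1},u_{i,i+1})$ contributes $O(sR_{i,i+1})$ in place of $O(R_{i,i+1})$.

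\emph{Case 3: $\gamma$ is upper triangular with constant diagonal.} Take $i<j$ with $\gamma_{ij}\ne0$ and $j-i$ minimal. Then $\gamma_{ij}=\beta_{ij}$ is a non-zero integer of size $O(sR_{ij})$, so it has $O(sR_{ij})$ possible values.
\end{proof}

\section{The full spectrum and the cuspidal spectrum}\label{s:spectral}

Apply \eqref{e:pretrace} to $\tau=1_{K_f}$ and the function $f^\nu$ of Lemma~\ref{l:bump}. Proposition~\ref{p:count} with $N=s=1$ yields
\begin{equation}\label{e:local}
\mu\{\lambda:|\lambda_I-\nu|\le1\}\ll(1+|\nu|)^{d-r}(\log t)^r\qquad(\nu\in i\ka^*).
\end{equation}
In particular \eqref{e:pretrace} holds for all $f$.

\begin{proposition}\label{p:full}
We have $\mu_\tau(t\Omega)=\epsilon_\tau\Lambda_\Omega(t)+O\bigl(\|\tau\|_1^{n^2-1}t^{d-1}(\log t)^n\bigr)$.
\end{proposition}

\begin{proof}
Insert the function $f$ of Proposition~\ref{p:test} in \eqref{e:pretrace}. By property (i), \eqref{e:local} and \eqref{e:shell}, the left side is $\mu_\tau(t\Omega)+O(\|\tau\|_1t^{d-1}(\log t)^r)$. Since $-1\in\GL_n(\Z)$, we have $\vol(\Gamma\backslash G)=2\vol(\GL_n(\Z)\backslash\GL_n(\R)^1)$. So by (ii) the first term on the right is $\epsilon_\tau\Lambda_\Omega(t)+O(t^{d-1})$.

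In the last term, each $\gamma$ is represented by a non-scalar integer matrix of determinant $\pm N$. Split the values of $\|X(x^{-1}\gamma x)\|$ into $[0,1/t]$ and $O(\log t)$ dyadic intervals. By (iii) and Proposition~\ref{p:count}, each contributes $O(N^{n+1}t^{d-1}(\log t)^r)$. Now apply \eqref{e:N}.
\end{proof}

\begin{lemma}\label{l:cusp}
Every unit vector $\phi\in\cH_\cusp\cap\cH_t$ satisfies $\|Q\phi\|^2=1+O(t^{-2})$.
\end{lemma}

\begin{proof}
Consider the part of $\kS$ where $a_i/a_{i+1}>t^2$, and let $MU$ be the standard parabolic subgroup of type $(i,n-i)$. The variable $u$ runs over $U_0(\Z)\backslash U_0(\R)$. Write it as $vu'$, with $v$ in the torus $U(\Z)\backslash U(\R)$ and $u'\in U_0\cap M$ bounded. The function $v\mapsto\phi(vu'a)$ has mean zero. Its derivative in $v_{jl}$ is $(Y\phi)(vu'a)$, where $Y=\Ad(u'a)^{-1}E_{jl}$ has norm $O(t^{-2})$. By Poincar\'e's inequality on the torus, the integral of $|\phi|^2$ over this part is $\ll t^{-4}\int_\kS|\nabla\phi|^2\ll t^{-4}\langle\Delta\phi,\phi\rangle\le t^{-2}$.
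\end{proof}

\begin{corollary}\label{c:upper}
For every $n\ge2$ we have $\dim(\cH_\cusp\cap\cH_t)\ll t^d(\log t)^r$.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:cusp} the dimension is at most $2\mu\{|\lambda_I|\le t\}$. Apply \eqref{e:local}.
\end{proof}

\section{Bound for the non-cuspidal spectrum}\label{s:noncusp}

From now on $n\ge3$. Let $V=\cH_t\cap\cH_\cusp^\perp$. The central result of the paper is the following.

\begin{theorem}\label{t:noncusp}
There is a closed subspace $V'\subset V$ of codimension $O(t^{d-1}(\log t)^{2r})$ such that $|\phi(x)|\ll\|\phi\|$ for all $\phi\in V'$ and $x\in\cF_t$.
\end{theorem}

We prove it in \S\ref{s:proof}. Throughout this section $J=\lceil t\rceil$ and $G_c=\{g\in G:|g|\le t^c\}$.

\subsection{Derivatives}
The next lemma is a Bernstein inequality, proved as in Nelson's theory of analytic vectors~\cite{Ne}.

\begin{lemma}\label{l:bernstein}
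If $\phi\in\cH_t$, $g\in G$, $0\le j\le J$, and $Y_1,\dots,Y_j\in\kg$ are unit vectors, then
\[
|Y_1\cdots Y_j\phi(g)|\le(t|g|)^C(Ct)^j\|\phi\|.
\]
\end{lemma}

\begin{proof}
Let $\phi'=Y_2\cdots Y_j\phi$. The spectral projections of $\Delta$ on $L^2(\Gamma\backslash G)$ commute with $G$, so $\langle\Delta\phi',\phi'\rangle\le t^2\|\phi'\|^2$. The $K$-types of $\phi'$ occur in $\kg^{\otimes(j-1)}\otimes\chi$, where the Casimir element $\Delta_K$ of $K$ has eigenvalues $O(j^2)$. Summing over an orthonormal basis of $\kg$, we get
\[
\sum\nolimits_Y\|Y\phi'\|^2=\langle(\Delta+2\Delta_K)\phi',\phi'\rangle\le(t^2+Cj^2)\|\phi'\|^2.
\]
By induction $\|Y_1\cdots Y_j\phi\|\le(Ct)^j\|\phi\|$ for $j\le J+n^2$. Now apply Sobolev's inequality on the unit ball about $g$, which covers each point of $\Gamma\backslash G$ at most $O(|g|^C)$ times.
\end{proof}

Write $e(y)=e^{2\pi iy}$. For a standard parabolic subgroup $P=MU$ and $m\in\Z^{n-1}$ put
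\[
\phi_P(g)=\int_{U(\Z)\backslash U(\R)}\phi(ug)\,du,\qquad
\cW_m\phi(g)=\int_{U_0(\Z)\backslash U_0(\R)}\phi(ug)\,e\Bigl(-\sum\nolimits_im_iu_{i,i+1}\Bigr)du,
\]
and let $\cW=\cW_{(1,\dots,1)}$. These are averages over bounded $u$, so they too satisfy the bound of Lemma~\ref{l:bernstein}. Let $\Phi$ be $\phi_P$ or $\cW\phi$, and let $|g|\le t^{O(1)}$. For a small $\eta>0$ depending only on $n$, and $Y\in\kg$ with $\|Y\|\le\eta$, Taylor's formula gives
\begin{equation}\label{e:taylor}
Y^j\Phi(g)=0\ \text{ for }0\le j<J\quad\Longrightarrow\quad
|\Phi(ge^Y)|\le t^{O(1)}\frac{(C\eta t)^J}{J!}\|\phi\|\le t^{O(1)}e^{-t}\|\phi\|.
\end{equation}

\subsection{Fourier expansion}
We truncate the expansion of Piatetski-Shapiro and Shalika~\cite{PS,Sha}, keeping its degenerate terms.

\begin{lemma}\label{l:fourier}
There is $c>0$, depending only on $n$, such that every unit vector $\phi\in\cH_t$ satisfies
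\[
\sup_{\cF_t}|\phi|\ll1+t^c\max_P\,\sup_{G_c}|\phi_P|+t^c\max_{m\in\cM}\,\sup_{G_c}|\cW_m\phi|.
\]
Here $P$ runs over the maximal standard parabolic subgroups, and $\cM=(\Z\cap[1,t^c])^{n-1}$.
\end{lemma}

\begin{proof}
Let $U^l\subset U_0$ be the subgroup whose upper left $l\times l$ block is the identity. For $m=(m_l,\dots,m_{n-1})$ put
\[
\phi_m(g)=\int_{U^l(\Z)\backslash U^l(\R)}\phi(ug)\,e\Bigl(-\sum\nolimits_{i\ge l}m_iu_{i,i+1}\Bigr)du.
\]
This is $\phi$ for $l=n$, and $\cW_m\phi$ for $l=1$. It is left invariant under the elements of $\GL_l(\Z)$ with last row $(0,\dots,0,1)$. For $l\ge2$, expand $y\mapsto\phi_m\bigl((1+\sum_{i<l}y_iE_{il})g\bigr)$ in a Fourier series on $\R^{l-1}/\Z^{l-1}$ and put $y=0$. After the change of variables $y\mapsto\gamma_vy$ in the $v$-th coefficient, this gives
\begin{equation}\label{e:step}
\phi_m(g)=\sum_{v\in\Z^{l-1}}\phi_{(\gcd v,\,m)}(\gamma_vg).
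\end{equation}
Here $\gamma_0=1$, and for $v\neq0$ the matrix $\gamma_v\in\GL_{l-1}(\Z)$ has last row $v/\gcd v$. By Euclid's algorithm we can take $|\gamma_v|\ll|v|^C$.

Suppose that $|g|\le t^{O(1)}$. The term $v=0$ is bounded by an average of $|\phi_P(ug)|$ over bounded $u$, where $P$ has type $(l-1,n-l+1)$. By Lemma~\ref{l:bernstein} and $n$ integrations by parts, the other terms are at most $t^{O(1)}|v|^{-n}$. So the terms with $|v|>t^{c'}$ contribute at most $t^{O(1)-c'}$, where the $O(1)$ does not depend on $c'$.

Start from $\phi(x)$ with $x\in\kS_t$, and apply \eqref{e:step} for $l=n,\dots,2$, each time setting aside the terms with $v=0$. Before each step there are $t^{O(1)}$ terms, evaluated at points with $|g|\le t^{O(1)}$. Choose $c'$ for that step so large that all the tails together are at most $1$, and discard the tails. After $n-1$ steps we obtain the lemma.
\end{proof}

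We fix this $c$. For $m\in\cM$ let $\tilde m=\diag(m_1\cdots m_{n-1},\dots,m_{n-1},1)$, and let $S_m=\prod_pS_{p,\xi(p)}$, where $\xi(p)$ is the vector of $p$-adic valuations of $\tilde m$. Then
\begin{equation}\label{e:hecke}
\cW_m\phi(g)=\delta(\tilde m)^{-1/2}\,\cW(S_m\phi)(\tilde mg),\qquad\|S_m\|_1\le t^{O(1)}.
\end{equation}
To see this, write $\cW_m\phi$ and $\cW\phi$ as integrals over $U_0(\Q)\backslash U_0(\A)$, which extends them to $\GL_n(\A)$. Conjugating $u$ by the rational matrix $\tilde m$ gives $\cW_m\phi(g)=\cW\phi(\tilde m_\infty g\,\tilde m_f)$. Then apply Lemma~\ref{l:padic} at each prime.

\subsection{Constant terms}

\begin{lemma}\label{l:constant}
There is a closed subspace $V_0\subset V$ of codimension $O(t^{d-r}(\log t)^r)$ such that $|\phi_P(g)|\le t^{O(1)}e^{-t}\|\phi\|$ for all $\phi\in V_0$, all $g\in G_c$ and all maximal standard $P$.
\end{lemma}

\begin{proof}
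Let $P=MU$, and let $\km$ be the Lie algebra of the image of $M(\R)$ in $G$. The function $|\phi_P|$ is left invariant under $U(\R)M(\Z)$ and right invariant under $K$. By the Iwasawa decomposition and reduction theory for the two blocks of $M$, we may replace $g\in G_c$ by $ua\in M(\R)$, with each block in its Siegel set. Then $a^{-1}ua$ is bounded, and still $|a|\le t^{O(1)}$. Indeed, in each block the last entry of $a$ is the length of a non-zero integral combination of the original rows, the other entries are $\gg$ the last one, and the product of the entries is the absolute value of the determinant.

The points $ua=a(a^{-1}ua)$ thus lie within bounded distance of an $r$-dimensional flat ball of radius $O(\log t)$. So they are covered by $O((\log t)^r)$ sets $\{g_ie^Yk:Y\in\km\cap\kp,\ \|Y\|\le\eta,\ k\in K\}$, with $|g_i|\le t^{O(1)}$. We require that each function $Y\mapsto\phi_P(g_ie^Y)$ on $\km\cap\kp$ vanish to order $J$ at $0$. Since $\dim(\km\cap\kp)=d-\dim U\le d-r$, this imposes $O(t^{d-r})$ conditions for each $i$. They are continuous by Lemma~\ref{l:bernstein}. Now apply \eqref{e:taylor}.
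\end{proof}

\subsection{Cuspidal support}
Let $P=MU$ be a proper standard parabolic subgroup of $\GL(n)$, with modulus $\delta_P$ and half-sum of roots $\rho_P$. Let $A_M$ be the identity component of the center of $M(\R)$. Let $\ka_M\subset\ka$ be the center of $\km$, let $r_M=\dim\ka_M$, and let $H_M:M(\A)\to\ka_M$ be the usual logarithm.

A \emph{cuspidal datum} $\sigma$ consists of such a $P$ and a cusp form on $A_MM(\Q)\backslash M(\A)$, also denoted by $\sigma$ and taken up to scalars, which generates an irreducible representation and transforms by $\chi$ under $K_\infty K_f\cap M(\A)$. Let $\Delta_\sigma\ge0$ be its Laplace eigenvalue. Permuting the blocks divides the data into classes $\kX$, each with at most $n!$ elements. For a function $f$ on $\ka_M$, define on $\GL_n(\A)$
\[
\Psi_f(umk)=f(H_M(m))\,\delta_P(m)\,\sigma(m)\,\chi(k),\qquad
\theta_f(g)=\sum_{\gamma\in P(\Q)\backslash\GL_n(\Q)}\Psi_f(\gamma g).
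\]
We use the following result of Langlands~\cite[Ch.~4]{La}, see \cite[II.1.10, II.1.12, II.2.4]{MW}. Its proof involves Eisenstein series only in their region of absolute convergence.
\begin{quote}
For $f\in C_c^\infty(\ka_M)$ the function $\theta_f$ is rapidly decreasing, and in particular bounded. If $\cH_\kX$ denotes the closed span of these functions for $\sigma\in\kX$, then $\cH_\cusp^\perp$ is the orthogonal sum of the $\cH_\kX$.
\end{quote}
Each $\cH_\kX$ is stable under $E$ and the Hecke operators. So $V$ is the orthogonal sum of the spaces $V_\kX=\cH_\kX\cap\cH_t$.

We record how the various operators act on $f$. By the Harish-Chandra homomorphism, each $z\in\kz_J$ satisfies
\begin{equation}\label{e:z}
z\theta_f=\theta_{z_\sigma f},
\end{equation}
where $z_\sigma$ is a differential operator on $\ka_M$ with constant coefficients and order at most $J$. In particular, for $\xi\in\ka_M^*$ the operator $\Delta$ multiplies $\Psi_{e^{i\xi}}$ by $\Delta_\sigma+|\xi|^2-2i\langle\rho_P,\xi\rangle$.

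Because of the factor $\delta_P$, the $L^1$-norm of $\Psi_f$ on $U(\A)M(\Q)\backslash\GL_n(\A)^1$ is a constant multiple of $\|f\|_1$. By unfolding, $\theta_f$ is defined for all $f\in L^1(\ka_M)$, and $\|\theta_f\|_1\ll_\sigma\|f\|_1$. Let $F$ be a Hecke operator, or the product of one with the heat operator $e^{-\Delta/t}$. The latter is convolution with $\chi$ times a probability density, so $F$ is given by an integrable kernel. By the Iwasawa decomposition, and since $\sigma$ is an eigenfunction of the spherical Hecke algebra of $M(\A)^1$,
\[
F\Psi_f=\Psi_{f*\kappa_{F,\sigma}},\qquad F\theta_f=\theta_{f*\kappa_{F,\sigma}},
\]
for a measure $\kappa_{F,\sigma}$ on $\ka_M$ that depends linearly on $F$. Comparing $L^1$-norms shows that its total variation is at most $\|F\|_1$. Let $\hat F_\sigma(\xi)=\int e^{-i\xi(H)}d\kappa_{F,\sigma}(H)$, which is the eigenvalue of $F$ on $\Psi_{e^{i\xi}}$.

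The next lemma is a variant of Langlands' bound for multipliers of pseudo-Eisenstein series.

\begin{lemma}\label{l:norm}
For every Hecke operator $T$, the norm of $T$ on $V_\kX$ satisfies
\[
\|T|_{V_\kX}\|^2\le e^{2t}\,\|T\|_1\,\max_{\sigma\in\kX}\,\sup_{\xi\in\ka_M^*}|\hat T_\sigma(\xi)|\,e^{-(\Delta_\sigma+|\xi|^2)/t}.
\]
In particular, taking $T=1$, we have $V_\kX=0$ unless $\Delta_\sigma\le2t^2$ for $\sigma\in\kX$.
\end{lemma}

\begin{proof}
Let $F=Te^{-\Delta/t}$. Then $\|F\|_1=\|T\|_1$, and the maximum in the statement is $b=\max_\sigma\sup|\hat F_\sigma|$. The measure $\kappa_{F,\sigma}$ is the convolution of $\kappa_{T,\sigma}$ with a Gaussian, so it lies in $L^1(\ka_M)$. For $f\in C_c^\infty(\ka_M)$ and $j\ge1$,
\[
\|F^j\theta_f\|_2^2\le\|F^j\theta_f\|_1\,\|F^j\theta_f\|_\infty\ll_{\sigma,f}\|\kappa_{F,\sigma}^{*j}\|_1\,\|T\|_1^j.
\]
The spectral radius formula in $L^1(\ka_M)$ gives $\limsup_j\|F^j\theta_f\|_2^{2/j}\le b\|T\|_1$. Since $F$ is normal, $\theta_f$ lies in the spectral subspace where $F^*F\le b\|T\|_1$. Hence so does all of $\cH_\kX$. On $V_\kX$ we have $T=Fe^{\Delta/t}$, and $e^{\Delta/t}$ has norm at most $e^t$ there.
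\end{proof}

\subsection{Whittaker coefficients for a fixed cuspidal support}
Fix a class $\kX$, with Levi subgroup $M$. The first lemma treats the finite places and the second the real place.

\begin{lemma}\label{l:finite}
There is a space $\cT_\kX$ of Hecke operators, of dimension $O((t\log t)^{r_M})$, such that each $S_m$ with $m\in\cM$ is a sum $T'+T''$ with
\[
T'\in\cT_\kX,\qquad\|T'\|_1\le t^{O(1)},\qquad\|T''|_{V_\kX}\|\le t^{O(1)}e^{-t}.
\]
\end{lemma}

\begin{proof}
For $b$ in the Hermitian space $\CC^\cM$ put $T(b)=\sum_mb_mS_m$. Let $|b|\le1$ and $T=T(b)$. By Lemma~\ref{l:padic}, $\|T\|_1\le t^{O(1)}$, and $T$ is supported on integral matrices $g$ with $|\det g|_{\A_f}\ge t^{-O(1)}$. Hence $\kappa_{T,\sigma}$ has total variation at most $t^{O(1)}$ and is supported in a ball $\|H\|\le C\log t$. With this $C$, put $L=\lceil2e^2Ct\log t\rceil$, so that $L\ge4t$.

Let $B\subset\CC^\cM$ be the space of $b$ such that $\widehat{T(b)}_\sigma$ vanishes to order $L$ at $0$ for all $\sigma\in\kX$. Its codimension is $O(L^{r_M})$. If $b\in B$ and $|b|\le1$, then Taylor's formula gives
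\[
|\hat T_\sigma(\xi)|\le t^{O(1)}\frac{(2Ct\log t)^L}{L!}\le t^{O(1)}e^{-4t}\qquad(|\xi|\le2t).
\]
For $|\xi|\ge2t$ we have $|\hat T_\sigma(\xi)|\le t^{O(1)}$ and $e^{-|\xi|^2/t}\le e^{-4t}$. So $\|T|_{V_\kX}\|\le t^{O(1)}e^{-t}$ by Lemma~\ref{l:norm}. Put $\cT_\kX=T(B^\perp)$, and decompose each standard basis vector of $\CC^\cM$ along $B^\perp\oplus B$.
\end{proof}

\begin{lemma}\label{l:infinite}
There is a closed subspace $V_\kX^0\subset V_\kX$ of codimension $O(t^{r_M}(\log t)^r)$ such that $|\cW\phi(\tilde mg)|\le t^{O(1)}e^{-t}\|\phi\|$ for all $\phi\in V^0_\kX$, $m\in\cM$ and $g\in G_c$.
\end{lemma}

\begin{proof}
If $\tilde mg=uak$, then $|\cW\phi(\tilde mg)|=|\cW\phi(a)|$ and $|a|\le t^{O(1)}$. These $a$ are covered by $O((\log t)^r)$ sets $\{a^{(l)}e^Y:Y\in\ka,\ \|Y\|\le\eta\}$. With $D_i$ as in Lemma~\ref{l:real}, define $V_\kX^0$ by the conditions
\[
\cW(D_iz\phi)(a^{(l)})=0\qquad\text{for all $i$, all $l$, and all }z\in\kz_J.
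\]
If $z_\sigma=0$ for all $\sigma\in\kX$, then by \eqref{e:z} the operator $z$ kills every $\theta_f$. It then kills $\cH_\kX$ in the sense of distributions, and so it kills $V_\kX$. The image of $\kz_J$ in $\operatorname{End}(V_\kX)$ therefore has dimension $O(J^{r_M})$, which bounds the codimension.

For $\phi\in V_\kX^0$, Lemma~\ref{l:real} applies to the linear form $D\mapsto\cW(D\phi)(a^{(l)})$. Thus all derivatives of $\cW\phi$ of order at most $J$ vanish at $a^{(l)}$. Now apply \eqref{e:taylor}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:noncusp}}\label{s:proof}
Write $\phi\in V$ as $\sum_\kX\phi_\kX$ with $\phi_\kX\in V_\kX$, and put
\[
V'=\{\phi\in V_0:\ T\phi_\kX\in V_\kX^0\text{ for all $\kX$ and all }T\in\cT_\kX\}.
\]
We first bound the codimension. By Lemma~\ref{l:norm}, only classes with $\Delta_\sigma\le2t^2$ occur. The symmetric spaces of the $r_M+1$ blocks of $M$ have total dimension $d-\dim U-r_M$ and total rank $r-r_M$. By Corollary~\ref{c:upper} for the blocks of size at least $2$, the number of these classes with Levi subgroup $M$ is $O(t^{d-\dim U-r_M}(\log t)^{r-r_M})$. By Lemmas~\ref{l:finite} and~\ref{l:infinite}, together they impose
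\[
\ll t^{d-\dim U-r_M}(\log t)^{r-r_M}\cdot(t\log t)^{r_M}\cdot t^{r_M}(\log t)^r=t^{d-\dim U+r_M}(\log t)^{2r}
\]
conditions. Now $\dim U\ge r_M+1$. Indeed, if $r_M\ge2$, then $\dim U\ge r_M(r_M+1)/2$. If $r_M=1$, then $\dim U\ge n-1\ge2$, and this is where we need $n\ge3$. Adding the codimension of $V_0$ from Lemma~\ref{l:constant}, we find that $V'$ has codimension $O(t^{d-1}(\log t)^{2r})$.

Next let $\phi\in V'$ be a unit vector, $m\in\cM$ and $g\in G_c$. By \eqref{e:hecke}, with $S_m=T'+T''$ as in Lemma~\ref{l:finite},
\[
|\cW_m\phi_\kX(g)|\le|\cW(T'\phi_\kX)(\tilde mg)|+|\cW(T''\phi_\kX)(\tilde mg)|\le t^{O(1)}e^{-t}.
\]
Here we used Lemma~\ref{l:infinite} for the first term, and Lemma~\ref{l:bernstein} with $j=0$ for the second. There are $t^{O(1)}$ classes, so the same bound holds for $\cW_m\phi(g)$. It holds for $\phi_P(g)$ by Lemma~\ref{l:constant}. Lemma~\ref{l:fourier} now gives $\phi\ll1$ on $\cF_t$. \qed

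\section{Conclusion of the proof of Theorem~\ref{t:main}}

Write $E(t\Omega)=E_\cusp+E'$ according to $\cH=\cH_\cusp\oplus\cH_\cusp^\perp$, so that
\[
\mu_\tau(t\Omega)=\tr(Q\tau E_\cusp Q)+\tr(Q\tau E'Q).
\]
The range of $E'$ lies in $V$. Choose an orthonormal basis $(\phi_i)$ of $V$ that contains a basis of $V'$. By Theorem~\ref{t:noncusp}, evaluation at $x\in\cF_t$ has norm $O(1)$ on $V'$, which means that $\sum_{\phi_i\in V'}|\phi_i(x)|^2\ll1$. Each of the remaining basis vectors has $\|Q\phi_i\|\le1$. Hence
\[
|\tr(Q\tau E'Q)|\le\|\tau\|_1\sum\nolimits_i\|Q\phi_i\|^2\ll\|\tau\|_1\,t^{d-1}(\log t)^{2r}.
\]
Next let $\phi$ run over an orthonormal basis of $E(t\Omega)\cH_\cusp$ consisting of eigenvectors of $\tau$. By Lemma~\ref{l:cusp} and Corollary~\ref{c:upper},
\[
\tr(Q\tau E_\cusp Q)=\sum\nolimits_\phi\langle\tau\phi,\phi\rangle\|Q\phi\|^2=\tr(\tau E_\cusp)+O\bigl(\|\tau\|_1t^{d-2}(\log t)^r\bigr).
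\]
The trace $\tr(\tau E_\cusp)$ is the left side of Theorem~\ref{t:main}. Since $n\le2r=2n-2$, Proposition~\ref{p:full} now gives the theorem for all $t$ above a bound that depends only on $n$ and $\Omega$.

For bounded $t$ there are $O(1)$ cusp forms in the sum, by Corollary~\ref{c:upper}. Both the sum and the main term are then $O(\|\tau\|_1)$, and $\|\tau\|_1\ge1$. This completes the proof. \qed

\end{document}
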